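# Flat D7-Brane Directions with a Stabilized Bulk

Claude

*Autonomous unpublished manuscript*

**Abstract.** D7-brane inflation needs a flux that fixes the axio-dilaton and the complex structure at $W\neq0$ while respecting the shift symmetry of the brane positions. Arends et al. searched for such a flux on $K3\times K3$ without success and expected it to exist on more general orientifolds. We show that it does not exist on $K3\times K3$. For fourfolds at large complex structure, we give a linear condition on the mirror intersection ring that guarantees such fluxes for any number of moduli. They leave precisely the brane axions flat, and all other complex structure moduli acquire masses of order $m_{3/2}$. We realize the mechanism within the tadpole bound on an orientifold of the mirror octic with two mobile D7-brane stacks. In this example we establish the two-torus of light brane positions using the exact periods, and we compute its leading instanton potential.

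## 1 Introduction

Fluxbrane inflation [2] and D7-brane chaotic inflation [3] place two competing demands on the background flux. It must fix the axio-dilaton and the complex structure, with $W\ne0$ so that the Kähler moduli can be stabilized afterwards. At leading order it must also be blind to the direction in which the branes move. In geometric terms, one wants a self-dual four-form flux that is invariant under a monodromy of the F-theory fourfold and has no flat directions beyond those generated by this monodromy.

Arends et al. [1] found a flux on $K3\times K3$ with $W\neq0$ and flat brane directions. It fixes only the ratio of the axio-dilaton to the torus modulus. They left open whether the bulk can be stabilized completely, there or on another orientifold. They also asked for an example in which the exponential suppression of the symmetry-breaking terms can be read off from the periods. We answer these questions.

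### 1.1 Earlier Work

Toroidal fluxes that leave D7-branes unfixed at $W=0$ appear in [2,4]. Landete et al. [5] studied flat directions on $K3\times K3$ along which a brane and the dilaton move together.

In the closed-string sector, Blumenhagen, Herschmann and Plauschinn [6] obtained a single massless axion from a classical prepotential. Instanton potentials for such axions were studied in [7,8]. These constructions do not include the D7-brane moduli.

Honma and Otsuka [9] stabilized a three-parameter fourfold that contains a brane modulus, but their flux also makes the brane massive. The general flux potential at large complex structure was derived in [10]. Aligning the bulk flux with one direction of the Kähler cone, which yields a universal mass spectrum, is an idea we take from [11,12].

Our additions are the shift-symmetric completion of such fluxes in the brane sector, a criterion for its existence, and a compact example. We know of no earlier example with $W\ne0$ in which the D7-brane axions are the only light complex structure moduli.

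### 1.2 Brief Summary of the Results

1. On $K3\times K3$ with $W\neq0$, a flat brane direction at fixed complex structure of the wrapped $K3$ forces both the dilaton and the torus modulus to be unfixed (section 2).
2. At large complex structure, condition (3.3) guarantees integral fluxes that leave exactly the brane axions flat. For one bulk modulus, the condition is also necessary at leading order (section 3).
3. A fourfold with $h^{3,1}=4$ and $\chi/24=132$ has such a flux, of charge $100$. Two D7-brane stacks move on a common circle, with masses of about $3\times10^{-28}\,m_{3/2}$. The other six real moduli have masses between $0.4\,m_{3/2}$ and $2.8\,m_{3/2}$ (section 4).

All statements concern the tree-level no-scale flux potential. We do not treat Kähler moduli stabilization or string loops.

## 2 The Toy Model: $K3\times K3$

We follow [1,13]. The complex structure of the elliptic $K3$ is a positive two-plane $\Sigma$ in a space of signature $(2,18)$, spanned by the real and imaginary parts of $\Omega_2$. The wrapped $K3$ similarly defines a plane $\tilde\Sigma$. The flux is a linear map $G$ between the two spaces, with adjoint $G^a$. The $F$-term equations are

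$$G\,\Sigma\subset\tilde\Sigma,\qquad G^a\,\tilde\Sigma\subset\Sigma. \tag{2.1}$$

The axio-dilaton is a ratio of periods, $S=(\Omega_2\cdot f)/(\Omega_2\cdot e)$, with fixed real vectors $e,f$ and $\operatorname{Im}S>0$. The torus modulus $U$ has the same form.

**Result 1.** *Suppose a flux has two distinct vacua with the same $\tilde\Sigma$, and $W\neq0$ in one of them. Then both lie on an analytic curve of vacua along which $\ln\operatorname{Im}S$ and $\ln\operatorname{Im}U$ are unbounded.*

Let the two planes be $\Sigma\neq\Sigma'$. The space $G^a\tilde\Sigma$ is nonzero because $W\ne0$, and it lies in $\Sigma\cap\Sigma'$. It is therefore a line, spanned by a unit vector $\omega_2$. Choose unit vectors $\omega_1\in\Sigma$ and $\omega_1'\in\Sigma'$ orthogonal to $\omega_2$. Their images under $G$ lie in $\tilde\Sigma$ and are orthogonal to $\tilde\Sigma$, so they vanish.

Since $\omega_2^\perp$ is Lorentzian, $\omega_1$ and $\omega_1'$ span a plane of signature $(1,1)$. Write its unit hyperbola as $\omega(v)=\omega_1\cosh v+n\sinh v$. Then $\Omega_2(v)=\omega(v)+i\omega_2$ solves (2.1) for every real $v$, and

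$$\operatorname{Im}S=\frac{(\omega_2\cdot f)(\omega\cdot e)-(\omega\cdot f)(\omega_2\cdot e)}{(\omega\cdot e)^2+(\omega_2\cdot e)^2}.$$

If $\omega(v)\cdot e$ does not vanish identically, it grows like $e^{|v|}$ in at least one direction, and $\operatorname{Im}S\to0$ there. Otherwise $\operatorname{Im}S$ is a nonzero combination of $e^{\pm v}$ and is unbounded. The same argument applies to $U$, which proves the result.

By analyticity, $S$ and $U$ vary in every neighbourhood of the original vacuum. The flux sought in [1] therefore does not exist on $K3\times K3$, whatever the tadpole.

## 3 Shift-Symmetric Fluxes at Large Complex Structure

### 3.1 Periods and Masses

Let $Y$ be the F-theory fourfold and $X$ its mirror. Let $R=\bigoplus_pR^p$ be the ring generated by the divisor classes of $X$, modulo numerical equivalence. Products of degree four are understood to be integrated over $X$. With $\mathbf t$ the complexified Kähler class and $J=\operatorname{Im}\mathbf t$, the periods near the large complex structure point are

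$$\Omega=e^{\mathbf t+i\mathbf c}\,I,\qquad I=1+\sum_{d\neq0}I_d\,e^{2\pi i\,\mathbf t\cdot d},\qquad \mathbf c=\frac{\zeta(3)}{(2\pi)^3}c_3(X). \tag{3.1}$$

For a flux $G\in R$,

$$W=\int G\,\Omega,\qquad e^{-K}=\int\Omega^\vee\,\overline\Omega,\qquad N_{\rm flux}=\frac12\int G^\vee G,$$

where $\vee$ multiplies $R^p$ by $(-1)^p$. The Mukai vectors $\operatorname{ch}(\mathcal E)\sqrt{\operatorname{Td}X}$ are integral fluxes.

For hypersurfaces in weak Fano toric varieties, with $\mathcal E$ restricted from the ambient space, this description is a theorem of Iritani [14]. The Mukai vectors then correspond to integral four-cycles of $Y$ with these periods and intersection numbers. This covers section 4. In the present section we assume that the periods have this standard form.

We call the approximation $I=1$ *perturbative*. It gives

$$e^{-K}=\tfrac23J^4-4J\mathbf c. \tag{3.2}$$

Vacua with $W\neq0$ are the critical points of $\mathcal G=K+\ln|W|^2$. At such a point

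$$\mathcal G_{i\bar\jmath}=K_{i\bar\jmath},\qquad \mathcal G_{ij}=\frac{W_{ij}}W+K_{ij}-K_iK_j .$$

Expanding $V=m_{3/2}^2K^{i\bar\jmath}\mathcal G_i\mathcal G_{\bar\jmath}$ gives the masses $m_{3/2}|1\pm\lambda|$, where $\lambda$ runs over the singular values of $\mathcal G_{ij}$ in an orthonormal frame [17]. The critical point is nondegenerate exactly when no $\lambda$ equals one.

### 3.2 The Criterion

As in open–closed mirror symmetry [15,16], let $X$ be fibred over $\mathbb P^1$ with fibre class $F$. The coefficient $\tau$ of $F$ in $\mathbf t$ plays the role of the axio-dilaton. Divisor classes annihilated by $F$ drop out of the leading Kähler potential at large $\operatorname{Im}\tau$. Apart from $F$ itself, they are the brane moduli.

Take a rational Kähler class and subtract a multiple of $F$ to obtain a class $L$ with $L^4=0$. Define

$$\kappa=FL^3>0,\qquad \mathcal N=\{N\in R^1:\ NF=0,\ NL^3=0\},$$

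and assume $\mathcal N\ne0$. Let $\mathcal P$ be a complement of $\mathcal N$ in $\{\delta\in R^1:\delta FL^2=\delta L^3=0\}$. Then

$$\mathbf t=\tau F+\mathbf z+\boldsymbol\varphi,\qquad \mathbf z\in\mathbb CL\oplus\mathcal P_{\mathbb C},\qquad \boldsymbol\varphi\in\mathcal N_{\mathbb C}.$$

There are $n=1+\dim\mathcal P$ bulk moduli $\mathbf z$. We call the coefficient of $L$ simply $z$, and write $\sigma=\operatorname{Im}\tau$ and $t=\operatorname{Im}z$. The Hodge index theorem, applied to $X$ and to the fibre, shows that $L^2N^2$ is negative definite on $\mathcal N$ and that $FL\delta^2$ is negative definite on $\mathcal P$.

A flux respects the brane shift symmetries if $NG=0$ for all $N\in\mathcal N$. Our condition is

$$\boxed{\ \text{there is an }\alpha\in R^2\text{ with }\ \mathcal N\alpha=0\ \text{ and }\ F\alpha=FL^2.\ } \tag{3.3}$$

It says that the $H_3$-flux $FL^2$ can be extended to the fourfold without coupling to the branes.

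**Result 2.** *Assume (3.3) and fix $r>0$ with $r^2$ rational. There are integral shift-symmetric fluxes $G_k$ with $N_{\rm flux}=O(k)$ which, for large $k$, have perturbative vacua with $W\neq0$, $t\sim k$ and $\sigma\sim k^2$. The only flat directions are $\operatorname{Re}\boldsymbol\varphi$. With $\Lambda=\sqrt{(9+r^2)/(1+r^2)}$, the masses tend to:*

| modes | $m/m_{3/2}$ | multiplicity |
|---|---|---|
| dilaton and bulk | $\Lambda\pm1$ | $1$ each |
| dilaton and bulk | $1\pm\Lambda/3$ | $n$ each |
| brane saxions | $2$ | $\dim\mathcal N$ |
| brane axions | $0$ | $\dim\mathcal N$ |

*With instantons included, the flat torus deforms into a torus on which the $F$-terms are exponentially small in $k$.*

*Conversely, if $n=1$ and (3.3) fails, no shift-symmetric flux fixes both $\sigma$ and $t$ at $W\neq0$ at leading order, that is, with $I=1$ and $\mathbf c=0$.*

### 3.3 Construction of the Vacua

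Put $a=r^2/(3\kappa)$ and

$$G_k=M\Big[-F+\alpha+k\Big(aLF+\frac{L^3}{\kappa}\Big)\Big].$$

All four classes are rational, so one integer $M$ makes every $G_k$ integral. Each term is annihilated by $\mathcal N$, and $N_{\rm flux}=M^2(k+ak\kappa+\alpha^2/2)$.

Rescale the fields as

$$\tau=\sigma_0\hat\tau,\qquad \mathbf z=t_0\hat{\mathbf z},\qquad \operatorname{Im}\boldsymbol\varphi=t_0\mathbf x,\qquad t_0=\frac{rk}{\kappa},\qquad \sigma_0=\frac{akt_0}{2}.$$

Write $s=\operatorname{Im}\hat\tau$, $\mathbf y=\operatorname{Im}\hat{\mathbf z}$ and $\kappa_j(v)=FL^{3-j}v^j/\kappa$. Up to constant factors, the perturbative periods give

$$W\propto\hat W=\hat\tau-\kappa_3(\hat{\mathbf z})+r\big[\hat\tau\,\kappa_1(\hat{\mathbf z})+\kappa_2(\hat{\mathbf z})\big]+O(1/k),\qquad e^{-K}\propto s\,\kappa_3(\mathbf y)+O(1/k). \tag{3.4}$$

The remainders are polynomials with coefficients of order $1/k$. Since $W$ does not depend on $\boldsymbol\varphi$, the brane $F$-terms reduce to $K_N=0$. By (3.2), these equations are

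$$N(\mathbf y+\mathbf x)^3=\frac{3N\mathbf c}{2t_0^3}\qquad\text{for all }N\in\mathcal N. \tag{3.5}$$

**The limit $k\to\infty$.** Consider the point $\hat\tau=i$, $\hat{\mathbf z}=iL$, $\mathbf x=0$, which solves (3.5) in the limit. There

$$\hat W=2(i-r),\qquad \hat W_{\hat\tau}=1+ir,\qquad \hat W_{\hat z}=3(1+ir),\qquad K_{\hat\tau}=\frac i2,\qquad K_{\hat z}=\frac{3i}2,$$

and the first derivatives along $\mathcal P$ vanish. All bulk $F$-terms are therefore zero.

The metric has entries $1/4$ and $3/4$ in the $\hat\tau$ and $\hat z$ directions, and equals $-\frac32\kappa_2(\delta)$ on $\mathcal P$. In an orthonormal frame,

$$\mathcal G_{\hat\tau\hat\tau}=0,\qquad \mathcal G_{\hat\tau\hat z}=\frac{3i-r}{\sqrt3\,(i-r)},\qquad \mathcal G_{\hat z\hat z}=-\frac{2(3i+r)}{3(i-r)},\qquad \mathcal G|_{\mathcal P}=\frac{3i+r}{3(i-r)}\,\mathbb 1,$$

with no other mixing. The singular values of the $2\times2$ block have product $\Lambda^2/3$ and difference $2\Lambda/3$, so they are $\Lambda$ and $\Lambda/3$. On $\mathcal P$ they all equal $\Lambda/3$. Because $1<\Lambda<3$, none of them equals one.

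**Finite $k$.** The limiting bulk equations do not involve $\mathbf x$. The derivative of (3.5) with respect to $\mathbf x$ is the definite form $3L^2NN'$. The full Jacobian is thus block triangular and invertible, and the implicit function theorem gives a locally unique solution for large $k$.

The equations do not contain $\operatorname{Re}\boldsymbol\varphi$. Since $K$ depends only on imaginary parts and $K_N=0$, we have $\mathcal G_{Nj}=K_{Nj}=-K_{N\bar\jmath}$. The brane block therefore has $\lambda=1$ and decouples from its orthogonal complement. This gives the masses $0$ and $2m_{3/2}$. The mixing changes the bulk block only at order $t_0/\sigma_0=O(1/k)$.

**Instantons.** The class $J$ is $t_0$ times a class close to the chosen Kähler class, plus a positive multiple of the nef class $F$. All instanton terms and their derivatives are therefore exponentially small in $k$. The implicit function theorem again solves the heavy equations for each value of $\operatorname{Re}\boldsymbol\varphi$. The solution is periodic because $G_k$ is invariant under the integral monodromies generated by $\mathcal N$.

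### 3.4 One Bulk Modulus

The following identities will also be used in appendix B. Let $K=-\ln\sigma t^3$ and $W=p(z)+\tau h(z)$, with $p$ a real cubic and $h$ a real linear polynomial. Write $\tau=u+i\sigma$ and $z=b+it$, and define

$$\rho_0=p+uh,\qquad \rho_1=p'+uh',\qquad \rho_2=\sigma h'-\tfrac12p''t,\qquad \rho_3=\sigma h+\tfrac16p'''t^3,$$

with all polynomials evaluated at $b$. The $F$-terms vanish exactly when the two combinations

$$\begin{aligned}2i\sigma W_\tau-W&=-(\rho_0+t\rho_2)+i(\rho_3-t\rho_1),\\ tW_z-3\sigma W_\tau&=(t\rho_1-3\rho_3)-2it\rho_2\end{aligned} \tag{3.6}$$

vanish. This is equivalent to $\rho_0=\rho_1=\rho_2=\rho_3=0$.

Now let $n=1$ and $\mathcal NG=0$. The degree-zero part of $G$ vanishes. Write the degree-one part as $m_1F+m_2L+N'$. Multiplying it by $NL^2$ gives $N'=0$, and multiplying by $N^2L$ then gives $m_2=0$. For the degree-two part $\beta$, the class $F\beta$ is a multiple of $FL^2$. If (3.3) fails, this multiple is zero, so $h'=0$.

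A vacuum with $W\neq0$ needs $NJ^3=0$, a condition independent of $\sigma$. At large $\sigma$, the Hodge index theorem makes $\ln J^4$ strictly concave along $\mathcal N$. Hence $\operatorname{Im}\boldsymbol\varphi=0$, and (3.6) applies. With $h'=0$, the equations are invariant under $(\sigma,t)\to(\ell^3\sigma,\ell t)$ for any $\ell>0$. A saxion remains flat, which completes the derivation of Result 2.

Condition (3.3) fails on $K3\times K3$. There $N^2$ is a nonzero multiple of $FD_U$, where $D_U$ is the class of the torus modulus. Thus $N\alpha=0$ implies $F\alpha D_U=0$, whereas $FL^2D_U\neq0$.

Result 2 does not impose the tadpole bound. We now show that this bound can be met.

## 4 An Orientifold with Two Mobile D7-Brane Stacks

### 4.1 Geometry and Weak Coupling Limit

Let $Z$ be the blow-up of $\mathbb P^3\times\mathbb P^1$ along $\ell_1\times\{0\}$ and $\ell_2\times\{\infty\}$, where $\ell_1,\ell_2$ are skew lines. Denote the hyperplane, fibre and exceptional classes by $H$, $F$ and $E_a$, with $a=1,2$. The eight toric divisors $D_j$ have classes $B_a=H-E_a$ (each twice), $E_a$ and $F-E_a$. They satisfy

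$$F^2=FE_a=E_1E_2=H^2E_a=H^4=B_a^2(F-E_a)=0. \tag{4.1}$$

The anticanonical class $A=2(B_1+B_2+F)$ is nef.

Let $X$ be the double cover of $Z$ branched over a smooth divisor of class $2A$. It is an anticanonical hypersurface in a toric $\mathbb P^1$-bundle over $Z$. Its nonzero intersection numbers follow from (4.1):

$$H^3F=2,\qquad HE_a^3=2,\qquad E_a^4=4.$$

The Batyrev mirror $Y$ [18] is the compactification of

$$\eta^2=b_2+g_2w_0+\frac{\mu g_1}{w_0},\qquad w_1w_2w_3w_4=1,$$

where the $w_i$ are torus coordinates and

$$b_2=\psi+\sum_{i=1}^4w_i,\qquad g_1=1+e^{-2\pi i\varphi_1}w_1w_2,\qquad g_2=1+e^{-2\pi i\varphi_2}w_3w_4 .$$

Appendix A gives $h^{3,1}(Y)=4$ and $\chi(Y)=3168$. The parameters $\psi,\mu,\varphi_1,\varphi_2$ thus exhaust the complex structure moduli.

With $\tilde x=g_2w_0$ and $\tilde y=g_2w_0\eta$, the equation takes Sen's form [19],

$$\tilde y^2=\tilde x^3+b_2\tilde x^2+\mu g_1g_2\,\tilde x,\qquad \Delta\propto\mu^2g_1^2g_2^2\,(b_2^2-4\mu g_1g_2).$$

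For $\mu\to0$ we obtain an orientifold of the mirror octic $\eta^2=b_2$, with an O7-plane at $b_2=0$. Each divisor $g_a=0$ carries a D7-brane and its image, forming an $Sp(1)$ stack. The two stacks wrap $K3$ fibres of the function $w_1w_2$, at

$$w_1w_2=-e^{2\pi i\varphi_1}\qquad\text{and}\qquad w_1w_2=-e^{-2\pi i\varphi_2}.$$

For real $\varphi_a$ they move on the same circle and can meet. This is the configuration of homologous branes used in fluxbrane inflation. Any further stacks lie on boundary divisors of the base and carry no complex structure moduli.

### 4.2 The Flux

Define

$$L=H-\tfrac12(E_1+E_2)+\tfrac3{16}F,\qquad N_a=E_a-\tfrac12F .$$

In this basis the only nonzero intersection numbers are

$$FL^3=2,\qquad L^2N_a^2=-1,\qquad N_a^4=4 .$$

We write $\mathbf t=\tau F+zL-\varphi_1N_1-\varphi_2N_2$. The relation to the parameters of $Y$ is

$$e^{i\pi z}=(4\psi)^{-2},\qquad \mu=(4\psi)^2\,e^{2\pi i[\tau+3z/16+(\varphi_1+\varphi_2)/2]}.$$

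Since $\Delta=O(\mu^2)$, the string coupling is $g_s\simeq1/(2\sigma)$ for $\sigma\gg t$.

The relations (4.1) give $E_a(B_1^2+B_2^2)=H^2F$ and $F(B_1^2+B_2^2)=2H^2F$. Hence $\alpha=\frac12(B_1^2+B_2^2)$ satisfies (3.3). We choose

$$G=-F+\beta+\gamma-10\,[\mathrm{pt}],\qquad \beta=B_1^2+B_2^2+14HF,\qquad \gamma=24L^3-\tfrac5{12}L^2F. \tag{4.2}$$

This flux obeys $N_aG=0$, and appendix A shows that it is integral. From $\beta^2=104$ and $\gamma F=48$ we find

$$N_{\rm flux}=48+52=100<132=\chi(Y)/24 .$$

Using $\beta LF=4$ and $\beta L^2=51/2$, the perturbative superpotential is

$$W=-\frac{z^3}3+\frac{51}4z^2+(48+4z)\Big(\tau-\frac5{24}\Big)+i\xi,\qquad \xi=\frac{296\,\zeta(3)}{(2\pi)^3}\simeq1.434 .$$

### 4.3 Moduli Stabilization

Set

$$z=t_0(b+iy),\qquad \tau=\tfrac5{24}+\sigma_0(u+is),\qquad \varphi_a=\vartheta_a+it_0x_a,$$

with

$$t_0=3\sqrt{51}\simeq21.4,\qquad \sigma_0=\tfrac{51}{16}t_0\simeq68.3 .$$

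As before, $\hat z=b+iy$ and $\hat\tau=u+is$. With the Chern numbers of appendix A, the perturbative $W$ and $e^{-K}$ become

$$\begin{aligned}\hat W&=\frac{W}{48\sigma_0}=\hat\tau-\hat z^3+r(\hat\tau\hat z+\hat z^2)+i\epsilon,\\ Q&=\frac{3e^{-K}}{16\sigma_0t_0^3}=sy^3+\frac\epsilon4(s+\nu y)-\frac4{51}\sum_a\big(3y^2x_a^2-2x_a^4\big),\end{aligned} \tag{4.3}$$

where

$$r=\frac{\sqrt{51}}4,\qquad \nu=\frac{189}{629},\qquad \epsilon=\frac{3\xi}{t_0^3}<4.4\times10^{-4}.$$

At $\epsilon=0$, the point $u=b=x_a=0$, $s=y=1$ solves all $F$-term equations for arbitrary $\vartheta_a$. Appendix B controls both $\epsilon$ and the full instanton series, with the following outcome.

**Result 3.** *Take the flux (4.2) and the exact periods of $Y$. For every $(\vartheta_1,\vartheta_2)$, the six equations*

$$\partial_u\mathcal G=\partial_b\mathcal G=\partial_s\mathcal G=\partial_y\mathcal G=\partial_{x_a}\mathcal G=0$$

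*have a nondegenerate solution with $W\neq0$ and*

$$|u|,\ |b|,\ |s-1|,\ |y-1|<5\times10^{-3},\qquad |x_a|<10^{-8}.$$

*These solutions form a two-torus on which $|\partial_{\vartheta_a}\mathcal G|<10^{-9}$.*

The extrema of $\mathcal G$ on this compact torus solve all the $F$-term equations exactly. The string coupling is $g_s\simeq0.007$.

At $\epsilon=0$ and $x_a=0$, the bulk sector of (4.3) coincides with the limit of (3.4). Here $\Lambda^2=195/67$, so up to corrections of order $\epsilon$ the six heavy masses are

$$m/m_{3/2}\simeq0.43,\quad 0.71,\quad 1.57,\quad 2,\quad 2,\quad 2.71 .$$

### 4.4 The Instanton Potential

The smallest curves have complexified volumes $z/2\pm\varphi_a$. Consider a line in a $\mathbb P^2$ fibre of $E=E_a\subset Z$, whose instanton factor is $q=e^{2\pi i(z/2+\varphi_a)}$. Expanding the coefficient (B.1) gives

$$I_d=\frac{12E}{2\pi i}+\frac{n_d}{(2\pi i)^2}+\dots,\qquad n_d=104HE-28E^2 .$$

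The first term only shifts $\mathbf t$, so it does not change a critical value of $\mathcal G$ at first order. Terms of higher degree are suppressed by powers of $1/t$.

On the torus, $J^2n_d=80t^2$, $\beta n_d=208$ and $FE=0$. Therefore

$$\delta e^{-K}=\frac{80t^2}{\pi^2}\operatorname{Re}q,\qquad \delta W=-\frac{52}{\pi^2}\,q .$$

The unperturbed values are $e^{-K}=16\sigma t^3/3$ and $W=8\sigma t(i-r)/r$. The curve of volume $z/2-\varphi_a$ is related to the first by $N_a\to-N_a$ and has the same coefficients. Adding all four contributions gives

$$\delta\mathcal G\simeq-\frac{2C\,e^{-\pi t}}{\pi^2\sigma t}\sum_a\cos2\pi\vartheta_a,\qquad C=15-\frac{13r^2}{1+r^2}=\frac{342}{67}.$$

The brane metric is $K_{\varphi_a\bar\varphi_a}\simeq3/(8\sigma t)$. To leading order in $e^{-\pi t}$ and $1/t$, the potential on the torus is then

$$V\simeq m_{3/2}^2\,\frac{32C^2}{3\pi^2\sigma t}\,e^{-2\pi t}\sum_a\sin^22\pi\vartheta_a .$$

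The masses at its minima are

$$m_\vartheta\simeq\tfrac{32}3\,C\,e^{-\pi t}\,m_{3/2}\approx3\times10^{-28}\,m_{3/2}.$$

The symmetry breaking is thus exponentially suppressed by the bulk complex structure, as conjectured in [1], and the leading potential is additive in the two branes.

## 5 Conclusions

Complete bulk stabilization at $W\ne0$ is compatible with the D7-brane shift symmetry. The obstruction on $K3\times K3$ reflects the intersection ring of that manifold. When the linear condition (3.3) holds, suitable fluxes fix every complex structure modulus except the brane axions, with a spectrum controlled by one parameter. The mirror octic orientifold achieves this at weak coupling and within the tadpole bound.

Two limitations remain. First, (4.2) is an integral horizontal flux, while Witten's condition [20] requires $G+c_2(Y)/2$ to be integral. The integrality of $\chi/24$ is consistent with $c_2(Y)$ being even, but we have not determined its parity. If it is odd, a half-integral vertical flux must be added. Such a flux does not enter $W$ and leaves Result 3 unchanged. It would, however, have to satisfy the $D$-term conditions and fit into the remaining 32 units of charge.

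Second, we have not built a model of inflation. That would also need stabilized Kähler moduli, the gauge flux that supplies the $D$-term, and the loop corrections discussed in [1]. In our example the instanton potential is small enough that these loops are expected to govern the motion of the branes.

## Appendix A: Topology and Flux Quantization

Let $v_j$ be the eight rays of $Z$. The Newton polytope of $Y$ has the nine vertices $(1,0)$ and $(-1,v_j)$. Its only other lattice points are the origin and $(-1,0)$, which is interior to a facet. Batyrev's formula [18] gives $h^{3,1}(Y)=h^{1,1}(X)=11-6-1=4$.

By adjunction, $c(X)=(1+A)(1+2A)^{-1}\prod_j(1+D_j)$. Substituting

$$A=4L+\tfrac54F,\qquad B_{1,2}=L-\tfrac3{16}F\mp\tfrac12(N_1-N_2),$$

we obtain

$$c_2=\tfrac32A^2-\sum_a(B_a^2+E_a^2)=22L^2+\tfrac{63}4LF-\tfrac32\sum_aN_a^2,\qquad c_3=\tfrac13\big(2B_1^3+2B_2^3-7A^3\big).$$

The numbers used in the text are

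$$c_2^2=1536,\qquad c_2LF=44,\qquad c_2\beta=624,\qquad c_3F=-296,\qquad c_3L=-\tfrac{567}2,\qquad c_3N_a=0 .$$

Riemann–Roch gives $\chi(X)=3c_2^2-1440=3168$. By mirror symmetry this is also the stringy Euler number of $Y$.

For integrality we work on $Z$, where $B_a^4=-2$ and $H^3F=1$. We use the following Chern characters:

- The sheaf $\mathcal O_F$ has Chern character $F$.
- The intersection of the two toric divisors of class $B_a$, twisted by $\mathcal O(B_a)$, has Chern character $B_a^2-\frac16[\mathrm{pt}_Z]$.
- The sheaf $\mathcal O_{H\cap F}$ has Chern character $HF-\frac12H^2F+\frac16[\mathrm{pt}_Z]$.
- Structure sheaves of toric curves have integral Chern characters, because $A$ is even.

Since $-\frac26+\frac{14}6=2$, there is a K-theory class on $Z$ with Chern character

$$-F+\beta+\gamma_Z+m\,[\mathrm{pt}_Z]$$

for every integral curve class $\gamma_Z$ and every integer $m$. Choose $m=-18$, and let $\gamma_Z$ have degrees $(8,24,12,12)$ on $(H,F,E_1,E_2)$.

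Pulling back to $X$ doubles these numbers. After multiplication by $\sqrt{\operatorname{Td}X}=1+c_2/24+\dots$, the curve part has degrees $(16-\frac{11}6,48,24,24)$, which are those of $\gamma$. The point part is $-36+624/24=-10$. The Mukai vector is therefore exactly (4.2).

## Appendix B: The Vacuum with Exact Periods

### B.1 Bounding the Instanton Series

Write $\bar D=D/(2\pi i)$, $n_j=D_j\cdot d$ and $l=A\cdot d=\sum_jn_j$. The hypergeometric solution of the Picard–Fuchs system [14] has coefficients

$$I_d=2^l\prod_{k=1}^l(2\bar A+2k-1)\ \prod_j\frac{\Gamma(1+\bar D_j)}{\Gamma(1+\bar D_j+n_j)}. \tag{B.1}$$

For a class $j_HH+j_FF-\sum_aj_aE_a$, the six generators of the Mori cone of $Z$ have volumes $j_a$, $j_H-j_a$ and $j_F-j_a$. Their matrix is totally unimodular, so every $d$ in the cone is a sum of generators. Their complexified volumes are

$$\frac z2\pm\varphi_a,\qquad \tau-\frac{5z}{16}\pm\frac{\varphi_1-\varphi_2}2 .$$

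For a polynomial $P$ in $H,F,E_1,E_2$, truncated above degree four, let $\|P\|$ be the sum of the absolute values of its coefficients. This norm is submultiplicative. It satisfies $|\int_XP|\le4\|P\|$, $\|\bar D_j\|<1/3$ and $\|\bar A\|<1.6$.

The factor in front of the product over $j$ in (B.1) has norm at most $8.4^l\,l!$. The $j$-th factor has norm at most $(3/2)^{n_j}/n_j!$ if $n_j\ge0$, and at most $|n_j|!$ otherwise. Let $n_+$ be the sum of the positive $n_j$. Then

$$l!\prod_{n_j<0}|n_j|!\le n_+!\le8^{n_+}\prod_{n_j>0}n_j!,\qquad\text{so}\qquad \|I_d\|\le101^{n_+}.$$

Each generator has $n_+\le3$. A sum of $k$ generators therefore has $\|I_d\|\le101^{3k}$.

Continue the eight real fields to complex values, within $0.02$ of $u=b=x_a=0$, $s=y=1$ and of a real $\vartheta_a\in[-1,1]$. This range of $\vartheta_a$ covers the torus, since $2N_a$ is integral. On this domain all six complexified volumes have imaginary part above $9.8$, so each instanton factor is smaller than $2\times10^{-27}$. Hence

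$$\|I-1\|\le\sum_{k\ge1}\big(6\cdot101^3\cdot2\times10^{-27}\big)^k<2\times10^{-20}.$$

The same bound holds for the continuation of $\bar I$.

On this domain we also have $\|\mathbf t\|<125$, $\|\mathbf c\|<12$ and $\|G\|<300$. The truncated exponentials in $W$ and $e^{-K}$ have norm below $2\times10^8$. Instantons thus change $W$ and $e^{-K}$ by less than $10^{-8}$, whereas $|W|>10^4$ and $|e^{-K}|>10^6$. It follows that $|\delta\mathcal G|<10^{-11}$. By Cauchy's estimate, all first derivatives of $\delta\mathcal G$ are below $10^{-9}$ on the domain of half the size.

### B.2 Solving the Heavy Equations

With $Q$ and $\hat W$ as in (4.3), replace the bulk equations by the equivalent pair

$$2i\frac Q{Q_s}\hat W\,\mathcal G_{\hat\tau}=0,\qquad y\hat W\Big(\mathcal G_{\hat z}-\frac{Q_y}{Q_s}\mathcal G_{\hat\tau}\Big)=0 .$$

Their left-hand sides are the expressions (3.6) in the rescaled variables, with

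$$\rho_0=u-b^3+r(ub+b^2),\qquad \rho_1=ru+2rb-3b^2,$$

$$\rho_2=rs-(r-3b)y,\qquad \rho_3=s(1+rb)-y^3,$$

plus the corrections

$$\Delta_1=i\epsilon\Big[\frac{2\nu y(1+r\hat z)}{4y^3+\epsilon}-1\Big]+\dots,\qquad \Delta_2=\epsilon\,\frac{(3s-\nu y)(1+r\hat z)}{4y^3+\epsilon}+\dots$$

The dots stand for the $x_a$-dependent terms and the instantons.

Take real and imaginary parts for real fields, and continue the resulting equations to the complex polydisc

$$|u|,\ |b|,\ |s-1|,\ |y-1|\le10^{-2},\qquad |x_a|\le10^{-3}.$$

There the omitted terms are below $10^{-5}$, and each of the four parts of $\Delta_1,\Delta_2$ is bounded by $1.3\epsilon$. The bulk equations read

$$\rho_0=\operatorname{Re}\Delta_1-\tfrac12\operatorname{Im}\Delta_2,\qquad 2y\rho_1=3\operatorname{Im}\Delta_1+\operatorname{Re}\Delta_2,$$

$$2y\rho_2=\operatorname{Im}\Delta_2,\qquad 2\rho_3=\operatorname{Im}\Delta_1+\operatorname{Re}\Delta_2 .$$

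Any solution in the polydisc therefore has $|\rho_i|\le\delta$, with $\delta=1.2\times10^{-3}$.

Use $1.78<r<1.79$. The expressions for $\rho_0$ and $\rho_1$ give

$$|u|\le\delta+0.04|b|,\qquad 2r|b|\le\delta+r|u|+0.03|b|,$$

so $|b|\le\delta$ and $|u|\le1.1\delta$. The other two expressions give

$$y^2-1=\Big(r-\frac3r\Big)b-3b^2+\frac{(1+rb)\rho_2}{ry}-\frac{\rho_3}y,\qquad s=y\Big(1-\frac{3b}r\Big)+\frac{\rho_2}r,$$

so $|y-1|\le\delta$ and $|s-1|\le4\delta$. Finally, the brane equations are

$$\tfrac8{51}\,x_a(3y^2-4x_a^2)+Q\,\partial_{x_a}\delta\mathcal G=0,$$

and they imply $|x_a|<10^{-8}$. Every solution thus lies strictly inside the polydisc.

The same estimates hold if $\Delta_1$, $\Delta_2$ and the last term of the brane equations are multiplied by a parameter between zero and one. No zero crosses the boundary during this homotopy. The number of zeros of the holomorphic system, counted with multiplicity, is therefore constant.

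When the parameter vanishes, the estimates hold with $\delta=0$. The only zero is then the centre, which is nondegenerate by section 3.3. The exact system consequently has exactly one zero, of multiplicity one. It is real, because complex conjugation preserves the system. By nondegeneracy and uniqueness it depends analytically and periodically on $\vartheta_a$. Only $\delta\mathcal G$ depends on $\vartheta_a$, so $|\partial_{\vartheta_a}\mathcal G|<10^{-9}$. This proves Result 3.
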